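\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\K{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\G{{\Gamma}}
\def\e{{\epsilon}}
\def\un{{\mathrm{un}}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ctensor{\mathbin{\widehat{\otimes}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two-Strand Braids and the Turaev Cobracket]{Two-Strand Braids and the Hodge Theory of the Turaev Cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14C30, 17B62; Secondary 20F36}
\keywords{Turaev cobracket, surface braid group, mixed Hodge structure}

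\begin{abstract}
We give a short proof of Hain's theorem that the completed Turaev cobracket of a quasi-algebraically framed affine curve is a morphism of mixed Hodge structures. The cobracket of a loop is read off from one commutator in the two-strand pure braid group of the curve. The theorem then follows by group theory from the classical properties of the mixed Hodge structure on fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected affine curve over $\C$, with fundamental group $\pi$. Write $\lambda(X)$ for the set of conjugacy classes $|\gamma|$ of elements $\gamma\in\pi$. A \emph{framing} of $X$ is a smooth vector field $\xi$ without zeros. Every class $|\gamma|$ contains a generic immersed circle $\alpha$ whose rotation number relative to $\xi$ is $0$. Cutting $\alpha$ at a double point $P$ produces two loops $\alpha'_P$ and $\alpha''_P$. Let $\e_P=\pm1$ be the orientation of the pair of their initial velocities. The \emph{Turaev cobracket} \cite{turaev,akkn} is the linear map on $\Q\lambda(X)$ given by
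\begin{equation}\label{eqn:def}
\delta_\xi|\gamma| = \sum_P \e_P\big(|\alpha'_P|\otimes|\alpha''_P| - |\alpha''_P|\otimes|\alpha'_P|\big).
\end{equation}

A \emph{quasi-algebraic framing} is given by an algebraic section $\eta$ of $(TX)^{\otimes m}$ without zeros, for some $m\ge1$. To define its cobracket, take any framing $\xi$ and let $\phi:\pi\to\Q$ be $1/m$ times the winding number of $\xi^m/\eta:X\to\C^\ast$. Put
\begin{equation}\label{eqn:change}
\delta_\eta|\gamma| = \delta_\xi|\gamma| + \phi(\gamma)\big(|1|\otimes|\gamma|-|\gamma|\otimes|1|\big).
\end{equation}
This is the usual rule for changing the framing, so $\delta_\eta$ is independent of $\xi$. It equals $\delta_\xi$ whenever $\xi^m$ is homotopic to $\eta$, and in particular when $\xi=\eta$ is an algebraic vector field.\footnote{In \cite[\S\S7, 9]{hain:turaev} a quasi-algebraic framing is represented by a framing whose $m$th power is homotopic to $\eta$. We do not assume that such a framing exists. In general $\eta$ defines a $\Q$-framing in the sense of \cite{kawazumi,taniguchi}.}

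The map $\delta_\xi$ is continuous for the topology defined by the powers of the augmentation ideal $I$ of $\Q\pi$ \cite{kk,akkn}. So is $\delta_\eta$, because $\gamma\mapsto\phi(\gamma)\gamma$ is a derivation of $\Q\pi$. It therefore extends to the completion $\Q\lambda(X)^\wedge$, which carries a pro-mixed Hodge structure (pro-MHS) as a quotient of $\Q\pi^\wedge$. Our purpose is to reprove the main theorem of \cite{hain:turaev}, in its stronger, quasi-algebraic form.

\begin{bigtheorem}[Hain]\label{thm:main}
For every quasi-algebraic framing $\eta$ of $X$, the cobracket
$$
\delta_\eta:\Q\lambda(X)^\wedge\otimes\Q(-1)\to\Q\lambda(X)^\wedge\ctensor\Q\lambda(X)^\wedge
$$
is a morphism of pro-mixed Hodge structures.
\end{bigtheorem}

Together with its analogue for the Goldman bracket \cite{hain:goldman}, this is the source of the solutions of the Kashiwara--Vergne problem constructed in \cite{hain:turaev}. Our method also proves that analogue for affine curves; see Remark~\ref{rem:goldman}.

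Hain's proof, the only earlier one we know of, factors the cobracket through the homology of a mapping cone with local coefficients. It then builds a de~Rham model for the continuous dual of each factor. The Hodge theory of these factors uses Saito's mixed Hodge complexes, the Hodge theory of punctured neighbourhoods and results of \cite{hain:goldman}. The proof below needs none of these constructions. Its input from Hodge theory is the MHS on unipotent fundamental groups (Theorem~\ref{thm:mhs}), which involves neither intersections of loops nor framings. There are two steps.
\begin{enumerate}
\item Pushing a loop $\gamma$ off itself along the framing gives a two-strand braid $s(\gamma)$. If $a$ is any braid in which the first point follows $\gamma$ and the second stays still, then the commutator $[a,s(\gamma)]$ determines $\delta_\eta|\gamma|$. This is Section~\ref{sec:commutator}.
\item The doubling map $s$ is compatible with Hodge theory, although it is not induced by a morphism of varieties. Indeed $s(\gamma)$ commutes with the loop $\tau$ around the diagonal, and this determines it up to a power of $\tau$. The exponent can be read in a line bundle over $X^2$, where $s$ becomes the algebraic map $\eta$. This is Section~\ref{sec:proof}.
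\end{enumerate}

The closest earlier work on the first step is Massuyeau's. He expressed Turaev's operations on based loops as Fox derivatives of two-strand braids \cite[Thms.~4.3, 4.6]{massuyeau}. Proposition~\ref{prop:formula} is a variant of his formulas for free loops that needs no base point on the boundary. Taniguchi \cite{taniguchi} used Massuyeau's formulas to derive Kashiwara--Vergne solutions from higher genus associators, and reports an independent construction by Naef. Related descriptions of the cobracket by configurations of two points appear in \cite{naef-willwacher,navarro}. The second step borrows from anabelian geometry, where the inertia group of the diagonal and the line bundle $\cO(\Delta)$ are used in a similar way; see \cite{mochizuki}.

\section{Notation and Conventions}

Paths are multiplied from left to right. We write $[a,b]=aba^{-1}b^{-1}$ and $\Ad(a)b=aba^{-1}$. The closed unit disk in $\C$ is $\D$, and $\Delta$ is the diagonal of $X^2$. The projection $\C\pi^\wedge\to\C\lambda(X)^\wedge$ is written $g\mapsto|g|$.

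The unipotent completion $\G^\un$ of a finitely generated group $\G$ is taken over $\C$. It is the group of group-like elements of $\C\G^\wedge$ \cite[App.~A]{quillen}. The image of $\G$ is Zariski dense in it, and every homomorphism from $\G$ to a prounipotent group extends uniquely to $\G^\un$. Completion is right exact and commutes with finite products. A homomorphism and its completion have the same name. For $g\in\G^\un$ and $c\in\C$, put $g^c=\exp(c\log g)$.

\section{Preliminaries}

\subsection{Unipotent completion}

The following two facts are well known.

\begin{lemma}\label{lem:exact}
Let $\G=\G_1\rtimes\G_2$, where both factors are finitely generated and $\G_2$ acts unipotently on $H_1(\G_1;\C)$. Then $1\to\G_1^\un\to\G^\un\to\G_2^\un\to1$ is exact.
\end{lemma}

\begin{proof}
Only injectivity is in question. Let $\G$ act on $\C\G_1/I^n$, with $\G_1$ acting by left multiplication and $\G_2$ by conjugation. Each $I^k/I^{k+1}$ is a quotient of $H_1(\G_1;\C)^{\otimes k}$, so the action is unipotent and extends to $\G^\un$. An element of $\G_1^\un$ that dies in $\G^\un$ therefore equals $1$ modulo every $I^n$.
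\end{proof}

\begin{lemma}\label{lem:centralizer}
If $\G$ is free on $g_1,\dots,g_r$, then the centralizer of $g_1$ in $\G^\un$ is $g_1^\C$. In particular, $\G^\un$ has trivial center when $r\ge2$.
\end{lemma}

\begin{proof}
The algebra $\C\G^\wedge$ consists of the non-commutative power series in the letters $t_i=\log g_i$. Suppose that $ft_1=t_1f$ and $f\notin\C[[t_1]]$. Among the words of $f$ that are not powers of $t_1$, choose one, $W$, that begins with as few letters $t_1$ as possible. Then $Wt_1$ occurs in $ft_1$ but not in $t_1f$, a contradiction. The group-like elements of $\C[[t_1]]$ are the $\exp(ct_1)$.
\end{proof}

\subsection{Hodge theory}

We use the following classical results.

\begin{theorem}\label{thm:mhs}
Let $Y$ be a smooth connected complex variety.
\begin{enumerate}
\item \textup{(\cite{morgan,hain:dht,hain-zucker})} For $y,y'\in Y$, the $I$-adic completion of the $\Q$-vector space spanned by the homotopy classes of paths from $y$ to $y'$ has a canonical pro-MHS. Multiplication and inversion of paths, the coproduct, and the maps induced by morphisms of varieties are morphisms of pro-MHS.
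\item \textup{(\cite{hain:dht,hain-zucker}, \cite[\S15]{deligne:p1})} If $Y$ is a curve, non-zero tangent vectors at the punctures may also be used as base points. Multiplication, inversion and the coproduct remain morphisms. For such a base point, the logarithm of the loop around the puncture is a Hodge class of type $(-1,-1)$.
\end{enumerate}
\end{theorem}

It is convenient to encode a MHS in one operator. Deligne's bigrading $V_\C=\bigoplus V^{p,q}$ of a MHS $V$ splits both filtrations, is functorial, and is compatible with tensor products \cite[1.2.11]{deligne:hodge2}, \cite[\S1]{morgan}. Let $\sigma$ act on $V^{p,q}$ by $2^{-p}3^{-q}$. These eigenvalues are distinct, so \emph{a $\Q$-linear map is a morphism of MHS if and only if its complexification commutes with $\sigma$.} The same holds for continuous maps of pro-MHS. On $\Q(1)$, the operator $\sigma$ is multiplication by $6$. Theorem~\ref{thm:main} is thus the identity
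\begin{equation}\label{eqn:goal}
\delta_\eta\circ\sigma = 6\,(\sigma\otimes\sigma)\circ\delta_\eta \quad\text{on }\C\lambda(X)^\wedge.
\end{equation}

By Theorem~\ref{thm:mhs}, $\sigma$ is an automorphism of the complete Hopf algebra $\C\pi_1(Y,y)^\wedge$, and hence of $\pi_1(Y,y)^\un$. We call the automorphisms $\Ad(g)\circ\sigma$, with $g\in\pi_1(Y,y)^\un$, \emph{scalings}. Every scaling of $\C\pi^\wedge$ induces $\sigma$ on $\C\lambda(X)^\wedge$.

\begin{lemma}\label{lem:scaling}
Let $\theta$ be a scaling of $\pi_1(Y,y)^\un$.
\begin{enumerate}
\item Let $f_\ast:\pi_1(Y,y)^\un\to\pi_1(Y',y')^\un$ be induced by a morphism $f:Y\to Y'$ and a path from $y'$ to $f(y)$. Then $f_\ast\theta=\theta'f_\ast$ for some scaling $\theta'$.
\item If $Y$ is a curve and $\tau$ is a loop around a puncture, then $\theta(\tau)$ is conjugate to $\tau^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho$ is a path between two base points, then $\sigma(\rho)\rho^{-1}$ is group-like, and
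$$
\sigma\circ\Ad(\rho)=\Ad\big(\sigma(\rho)\rho^{-1}\big)\circ\Ad(\rho)\circ\sigma.
$$
So a change of base point takes scalings to scalings. In (1) we may then assume that $y'=f(y)$, in which case $f_\ast\Ad(g)\sigma=\Ad(f_\ast g)\sigma f_\ast$. In (2) we may use a tangent vector at the puncture as base point, in which case $\sigma(\tau)=\tau^6$.
\end{proof}

\section{The Turaev Cobracket as a Commutator}\label{sec:commutator}

This section is purely topological. Fix $\eta$, $\xi$ and $\phi$ as in (\ref{eqn:change}), and a base point $y$ for the free group $\pi=\pi_1(X,y)$.

\subsection{Two-strand braids}

Choose a riemannian metric on $X$. After multiplying $\xi$ by a small positive function, the map
$$
e:X\times\D\to X^2,\qquad e(z,w)=\big(\exp_z(w\,\xi(z)),\,z\big)
$$
is a tubular neighbourhood of $\Delta$. Put $(x,y)=e(y,1)$ and let $\kappa$ be the arc $t\mapsto\exp_y(t\xi(y))$ from $y$ to $x$. Set
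$$
B=\pi_1\big(X^2-\Delta,(x,y)\big),\qquad F=\pi_1(X-\{y\},x).
$$
The two projections induce $p_1,p_2:B\to\pi$, where $\kappa$ is used to move the base point for $p_1$. The restriction of $e$ to $X\times S^1$ induces a map $\pi\times\Z\to B$. That is, it gives a homomorphism $s_\xi:\pi\to B$ and an element $\tau\in B$ that commutes with the image of $s_\xi$. We have $p_1s_\xi=p_2s_\xi=\mathrm{id}$ and $p_1\tau=p_2\tau=1$.

The second projection is a fiber bundle with fiber $X-\{y\}$ and section $e(\cdot,1)$. Hence $B=F\rtimes s_\xi(\pi)$, and $\tau\in F$ is a loop around the puncture $y$. As $X$ is not compact, $F$ is free on $\tau$ and lifts $a_1,\dots,a_r$ under $p_1$ of a basis of $\pi$. The group $s_\xi(\pi)$ fixes the class of $\tau$ in $H_1(F)$ and acts trivially on the quotient $H_1(\pi)$. So Lemma~\ref{lem:exact} gives
\begin{equation}\label{eqn:kernel}
F^\un=\ker\{p_2:B^\un\to\pi^\un\}.
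\end{equation}

Define the \emph{doubling map} of $\eta$ to be the homomorphism
$$
s:\pi^\un\to B^\un,\qquad s(\gamma)=s_\xi(\gamma)\,\tau^{-\phi(\gamma)}.
$$
It too is a section of $p_1$ and $p_2$ whose image commutes with $\tau$.

\subsection{Linking with the diagonal}

Let $\K\subset B^\un$ be the common kernel of $p_1$ and $p_2$. By (\ref{eqn:kernel}), it is the closed normal subgroup of $F^\un$ generated by $\tau$. Let $\pi^\un$ act on the additive group $\C\pi^\wedge$ by left multiplication, and consider the homomorphism of prounipotent groups
$$
F^\un\to\C\pi^\wedge\rtimes\pi^\un,\qquad \tau\mapsto(1,1),\quad a_i\mapsto(0,p_1a_i).
$$
It restricts to a homomorphism $\ell:\K\to\C\pi^\wedge$, the Fox derivative with respect to $\tau$. Every $b\in B^\un$ has the form $f\,s(p_2b)$ with $f\in F^\un$, and then $b\tau^cb^{-1}=f\tau^cf^{-1}$. Therefore
\begin{equation}\label{eqn:ell}
\ell(b\tau^cb^{-1})=c\,p_1(b)\,p_2(b)^{-1}\qquad(b\in B^\un,\ c\in\C).
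\end{equation}
The elements $b\tau^cb^{-1}$ generate a dense subgroup of $\K$. So (\ref{eqn:ell}) determines $\ell$, and it implies that $\ell(bkb^{-1})=p_1(b)\ell(k)p_2(b)^{-1}$ for all $k\in\K$.

\begin{lemma}\label{lem:square}
Suppose that $Q:[0,1]^2\to X^2$ is transverse to $\Delta$, takes $(0,0)$ to $(x,y)$, and takes the boundary into $X^2-\Delta$. Its counterclockwise boundary loop $k\in\K$ satisfies
$$
\ell(k)=\sum_{q\in Q^{-1}(\Delta)}\e_q\,g_q,\qquad g_q=\kappa\rho_1\rho_2^{-1}\in\pi.
$$
Here $(\rho_1,\rho_2)$ is the image of a path from $(0,0)$ to $q$, and $\e_q$ is the local degree at $q$ of $Q_1-Q_2$, computed in a chart of $X$.
\end{lemma}

\begin{proof}
The boundary of the square is a product of lassos, one around each $q$. The image of the lasso around $q$ is $b\tau^{\e_q}b^{-1}$, where $b$ is the image of its tail, followed by a path in $e(X\times(\D-\{0\}))$ back to $(x,y)$. The two projections of this return path run parallel to each other, so they cancel in $p_1(b)p_2(b)^{-1}$ and leave $g_q$. Now apply (\ref{eqn:ell}).
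\end{proof}

\subsection{The commutator formula}

For $\gamma,g\in\pi$, put
$$
\Theta(\gamma,g)=|g|\otimes|g^{-1}\gamma|.
$$
The bilinear extension of $\Theta$ is composed of the coproduct, the antipode, the product and the projection $|\cdot|$. So it extends to a continuous bilinear map
$$
\Theta:\C\pi^\wedge\times\C\pi^\wedge\to\C\lambda(X)^\wedge\ctensor\C\lambda(X)^\wedge
$$
that commutes with all automorphisms of the complete Hopf algebra $\C\pi^\wedge$.

\begin{proposition}\label{prop:formula}
If $a\in F^\un$ and $\gamma=p_1(a)$, then
$$
\delta_\eta|\gamma|=\Theta\big(\gamma,\ell[a,s(\gamma)]\big).
$$
\end{proposition}

\begin{proof}
The commutator lies in $\K$, so the right-hand side is defined. Modulo any power of $I$, both sides are polynomial functions of $a$. By Zariski density we may assume that $a\in F$.

Write $d=s_\xi(\gamma)$. For $c\in\C$ and $k\in\K$ we have
$$
[a,d\tau^c]=(a\tau^ca^{-1})\,[a,d]\,\tau^{-c},\qquad [ka,d]=k\,[a,d]\,(dk^{-1}d^{-1}),
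$$
and so
$$
\ell[a,d\tau^c]=\ell[a,d]+c(\gamma-1),\qquad \ell[ka,d]=\ell[a,d]+\ell(k)-\gamma\ell(k)\gamma^{-1}.
$$
The first identity, with $c=-\phi(\gamma)$, accounts for the correction term in (\ref{eqn:change}). The second shows that $\Theta(\gamma,\ell[a,d])$ depends only on $\gamma$, because $\Theta(\gamma,\gamma g\gamma^{-1})=\Theta(\gamma,g)$. It remains to prove that $\delta_\xi|\gamma|=\Theta(\gamma,\ell[a,d])$ for one lift $a\in F$ of $\gamma$.

Represent $\gamma$ by a generic immersion $\alpha:\R/\Z\to X$ of rotation number $0$ such that $\alpha(0)=y$ is not a double point. Consider the annulus
$$
Q:[0,1]\times\R/\Z\to X^2,\qquad Q(u,v)=\big(\alpha(v+u),\alpha(v)\big).
$$
On thin collars of its two boundary circles, $Q(u,v)=e(\alpha(v),w(u,v))$. To first order, $w$ equals $u\,\dot\alpha/\xi$ on one collar and $(u-1)\,\dot\alpha/\xi$ on the other. Since the rotation number is $0$, the function $w$ has winding number $0$ on the inner edge of each collar. We may therefore redefine $w$ on the collars, without changing it on their inner edges, so that it has no zeros and equals $1$ at $u=0$ and $u=1$.

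Regard the modified $Q$ as a map of the unit square. Both vertical sides are the loop $d$. Both horizontal sides are the same loop $a$ in $(X-\{y\})\times\{y\}$. Its boundary is thus $[a,d]$. The linear homotopy from the old $w$ to the new one drags the first coordinate of each corner along $\kappa$. Hence $p_1(a)=\gamma$, and the elements $g_q$ of Lemma~\ref{lem:square} can be read from the original annulus, with $\kappa$ omitted.

The square meets $\Delta$ at the points $q=(u,v)$ with $0<u<1$ and $\alpha(v+u)=\alpha(v)$. For such a point put $\alpha'=\alpha|_{[v,v+u]}$ and $\alpha''=\alpha|_{[v+u,v+1]}$. Then
$$
g_q=\alpha|_{[0,v+u]}\,(\alpha|_{[0,v]})^{-1},\qquad\text{so that}\qquad\Theta(\gamma,g_q)=|\alpha'|\otimes|\alpha''|.
$$
The jacobian of $\alpha(v+u)-\alpha(v)$ with respect to $(u,v)$ is $\det(\dot\alpha(v),\dot\alpha(v+u))$. So the intersection is transverse, and $\e_q$ is the orientation of the initial velocities of $\alpha'$ and $\alpha''$. Each double point of $\alpha$ gives two points $q$, with the roles of $\alpha'$ and $\alpha''$ exchanged. By Lemma~\ref{lem:square}, $\Theta(\gamma,\ell[a,d])$ is the sum (\ref{eqn:def}).
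\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The line bundle of the diagonal}

Let $N$ be the complement of the zero section in the line bundle $\cO(m\Delta)$ over $X^2$. The restriction of this bundle to $\Delta$ is $(TX)^{\otimes m}$, with the local frame $(z_1-z_2)^{-m}$ corresponding to $(\partial/\partial z)^m$. The canonical section $1$ and the section $\eta$ are thus morphisms of varieties
$$
i:X^2-\Delta\to N\qquad\text{and}\qquad j:X\to N.
$$
This is where we use that $\eta$ is algebraic. Put $E=\pi_1(N,i(x,y))$. As $X^2$ is aspherical, $E$ is a central extension of $\pi\times\pi$ by the infinite cyclic group generated by the positive loop $\zeta$ in a fiber.

\begin{lemma}\label{lem:bundle}
The following hold in $E^\un$.
\begin{enumerate}
\item We have $i_\ast\tau=\zeta^m$ and, for a suitable path between base points, $i_\ast s=j_\ast$.
\item If $\zeta^c=1$, then $c=0$.
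\item If $[g,j_\ast\gamma]\in\zeta^\C$ for all $\gamma\in\pi^\un$, then $g$ is central.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At the point $e(z,w)$ we have $z_1-z_2=w\,\xi(z)+O(|w|^2)$. So the map $(z,w)\mapsto w^{-m}\,i(e(z,w))\in N$ extends continuously to $X\times\D$, with value $\xi(z)^m$ at $w=0$. This shows that $i_\ast\tau=\zeta^m$ and $i_\ast s_\xi=(\xi^m)_\ast$. By the definition of $\phi$, we have $(\xi^m)_\ast\gamma=j_\ast(\gamma)\zeta^{m\phi(\gamma)}$. Hence $i_\ast s=j_\ast$.

(2) Since $\pi$ is free, $E\cong(\langle\zeta\rangle\times\pi)\rtimes\pi$. The last factor acts trivially on $\langle\zeta\rangle$ and on $(\langle\zeta\rangle\times\pi)/\langle\zeta\rangle$. By Lemma~\ref{lem:exact}, $\C\times\pi^\un$ injects into $E^\un$.

(3) Suppose that $\pi$ has rank at least $2$. The image of $g$ in $\pi^\un\times\pi^\un$ commutes with the diagonal subgroup, so it is trivial by Lemma~\ref{lem:centralizer}. Thus $g\in\zeta^\C$. If the rank is smaller, $X$ is $\C$ or $\C^\ast$. Then $N\cong X^2\times\C^\ast$ and $E$ is abelian.
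\end{proof}

\subsection{The doubling map commutes with scalings}

\begin{proposition}\label{prop:doubling}
There are scalings $\sigma_B$ of $B^\un$ and $\sigma_\pi$ of $\pi^\un$ such that
$$
\sigma_B(\tau)=\tau^6,\qquad \sigma_B\,s=s\,\sigma_\pi,\qquad p_1\sigma_B=\sigma_\pi p_1,\qquad p_2\sigma_B=\sigma_\pi p_2.
$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:scaling} to the curve $X-\{y\}$ and its inclusion in $X^2-\Delta$. It shows that scalings of $B^\un$ take $\tau$ to conjugates of $\tau^6$. Choose one with $\sigma_B(\tau)=\tau^6$. By Lemma~\ref{lem:scaling}(1), there is a scaling $\sigma_\pi$ with $p_2\sigma_B=\sigma_\pi p_2$.

Let $\gamma\in\pi^\un$. The element $\sigma_B(s\gamma)$ commutes with $\tau^6$, and therefore with $\tau$. So does $s(\sigma_\pi\gamma)$, and the two have the same image under $p_2$. By (\ref{eqn:kernel}) and Lemma~\ref{lem:centralizer}, there is $h(\gamma)\in\C$ such that
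\begin{equation}\label{eqn:h}
\sigma_B(s\gamma)=\tau^{h(\gamma)}\,s(\sigma_\pi\gamma).
\end{equation}

Lemma~\ref{lem:scaling}(1) gives scalings $\theta$ and $\theta'$ of $E^\un$ with $i_\ast\sigma_B=\theta i_\ast$ and $j_\ast\sigma_\pi=\theta'j_\ast$. Write $\theta=\Ad(g)\theta'$. Applying $i_\ast$ to (\ref{eqn:h}) and using Lemma~\ref{lem:bundle}(1), we find that
$$
g\,j_\ast(\sigma_\pi\gamma)\,g^{-1}=\zeta^{mh(\gamma)}\,j_\ast(\sigma_\pi\gamma)\qquad\text{for all }\gamma\in\pi^\un.
$$
By Lemma~\ref{lem:bundle}(3), $g$ is central. Then $h=0$ by Lemma~\ref{lem:bundle}(2), so $\sigma_Bs=s\sigma_\pi$.

Finally, $p_1\sigma_B=\theta''p_1$ for some scaling $\theta''$ of $\pi^\un$. Composing with $s$ shows that $\theta''=\sigma_\pi$.
\end{proof}

\subsection{Conclusion}

By Proposition~\ref{prop:doubling}, $\sigma_B$ preserves $F^\un$ and $\K$. It takes $b\tau^cb^{-1}$ to $\sigma_B(b)\tau^{6c}\sigma_B(b)^{-1}$, so (\ref{eqn:ell}) gives
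\begin{equation}\label{eqn:twist}
\ell\circ\sigma_B=6\,\sigma_\pi\circ\ell.
\end{equation}
Let $\gamma\in\pi$ and choose $a\in F$ with $p_1(a)=\gamma$. Then $\sigma_Ba\in F^\un$ is a lift of $\sigma_\pi\gamma$. Propositions~\ref{prop:formula} and \ref{prop:doubling} and equation (\ref{eqn:twist}) give
\begin{align*}
\delta_\eta\,\sigma|\gamma|
&=\Theta\big(\sigma_\pi\gamma,\ \ell[\sigma_Ba,s(\sigma_\pi\gamma)]\big)
=\Theta\big(\sigma_\pi\gamma,\ \ell\,\sigma_B[a,s(\gamma)]\big)\\
&=6\,\Theta\big(\sigma_\pi\gamma,\ \sigma_\pi\,\ell[a,s(\gamma)]\big)
=6\,(\sigma\otimes\sigma)\,\delta_\eta|\gamma|.
\end{align*}
The classes $|\gamma|$ span a dense subspace of $\C\lambda(X)^\wedge$. This proves (\ref{eqn:goal}), and with it Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:goldman}
The same argument applies to the completed Goldman bracket. Let $a\in F$ and $b\in\pi_1(X-\{x\},y)=\ker\{p_1:B\to\pi\}$ be represented by transverse loops $\alpha$ and $\beta$. Lemma~\ref{lem:square}, applied to $Q(u,v)=(\alpha(u),\beta(v))$, gives
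$$
\{|p_1a|,|p_2b|\}=-\Psi\big(p_1a,p_2b,\ell[a,b]\big),
$$
where $\Psi$ is the continuous trilinear extension of $(\gamma_1,\gamma_2,g)\mapsto|\gamma_1g\gamma_2g^{-1}|$; compare \cite[Thm.~4.3]{massuyeau}. By density, this holds for all $a\in\ker p_2$ and $b\in\ker p_1$ in $B^\un$. Replacing $a$ and $b$ by $\sigma_Ba$ and $\sigma_Bb$ and using (\ref{eqn:twist}), we get $\{\sigma\,\cdot\,,\sigma\,\cdot\,\}=6\,\sigma\{\,\cdot\,,\,\cdot\,\}$. So the bracket is a morphism of pro-MHS with values in $\Q\lambda(X)^\wedge\otimes\Q(1)$. This is the affine case of \cite[Thm.~1]{hain:goldman}.
\end{remark}

\end{document}
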